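\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylem}{Lemma}[section]
\newtheorem{mycor}{Corollary}[section]
\newtheorem*{roundlem}{Lemma A}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\eig}{eig}

\begin{document}

\title{Exact Conditions for Mean-Square Stabilization\\over Fading MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unstable linear plant is to be stabilized in mean square over a power-constrained multiple-input multiple-output (MIMO) fading channel with output feedback. Necessary and sufficient conditions are derived for every plant dimension, every number of antennas, every memoryless fading law of finite power, and any side information at the transmitter. They cover linear codes, with perfect or imperfect channel knowledge at the receiver, and arbitrary codes, with perfect channel knowledge at the receiver. The conditions are stated in terms of a matrix-valued effective signal-to-noise ratio (SNR) like the one that Pastore, Joham and Fonollosa used for pilot and precoder design. First, every point of a simplex of ordered weights is shown to yield a necessary inequality between the growth of the plant and a utility of the effective SNR. Second, these inequalities are shown to be jointly sufficient, by a code that reads the weights off the eigenvalue profile of the current estimation error. Third, the conditions are extended from a short-term to a long-term power constraint. Under the latter, arbitrary codes succeed if and only if the topological entropy of the plant is below the ergodic capacity and the squared spectral radius times the probability of a complete fade is below one.
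\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a sensor and a controller are separated by a communication link, an unstable plant can only be stabilized if the link removes uncertainty faster than the plant creates it. For a constant bit pipe \cite{NaEv04} or a scalar Gaussian channel \cite{BrMiFr07}, one number decides the matter: the capacity must exceed the topological entropy, that is, the sum of the logarithms of the moduli of the unstable eigenvalues. With fading this is no longer enough, because rare runs of poor channel states dominate the second moment of the state. Anytime capacity \cite{SaMi06} captures the effect operationally, but is hard to evaluate.

For links of random rate, Minero, Franceschetti, Dey and Nair \cite{MiFrDeNa09} obtained necessary conditions indexed by invariant subspaces of the plant. Xu, Xie and Xiao \cite{XuXiXi15} posed the problem for the single-antenna Gaussian fading channel. They solved it for scalar plants, and for vector plants they gave a necessary and a sufficient condition that do not meet. Xu, Mo and Xie \cite{XuMoXi15} closed this gap for two-dimensional plants and on-off fading. Time-division schemes with power control are analyzed in \cite{SuGuCh19}, and linear codes that ignore the fading realization in \cite{XiXi11}.

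A separate line of work deals with MIMO channels that have constant gains. Nonlinear codes for parallel channels appear in \cite{KuGuLa11}, and a majorization condition for MIMO transceivers in \cite{ChWaQi14}. Han, Kostina, Hassibi and Sabag \cite{HaKoHaSa24} studied time-invariant linear codes and found exact conditions when either the plant or the channel is scalar. Jin, Li, Hara and Chen \cite{JiLiHaCh26} have recently treated linear coding over vector Gaussian channels by majorization. We claim no novelty for constant channels. To our knowledge, no exact condition is available when a vector plant meets a MIMO channel that fades. The transmitter must then choose the number of streams, their directions and their assignment to plant modes, possibly without knowing which of them will get through.

The present article settles this problem. Its treatment of imperfect channel knowledge and of the informed transmitter draws on Pastore, Joham and Fonollosa \cite{PaJoFo12}, who extended the effective SNR of \cite{HaHo03} to a matrix. They express the precoder and the imperfections of channel knowledge through this single matrix, and optimize over its ordered eigenvalues, whose feasible set is a simplex. In our problem the effective SNR is the increment of a Riccati recursion, and ordered eigenvalues enter twice. On the side of the channel, they give the optimal precoder of an informed transmitter. On the side of the plant, the eigenvalues of the error covariance select the utility that the precoder should optimize at the current instant. One difference is essential: our utility for linear codes distinguishes the order of the streams, so unlike those of \cite{PaJoFo12} it is not unitarily invariant.

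The main results are Theorems~\ref{thm:short} and \ref{thm:long}, one for each type of power constraint. Both hold for linear codes with any channel knowledge, and for arbitrary codes when the receiver knows the channel. They lead to a weighted water-filling rule, to closed-form conditions for isotropic fading, and, in the special case of one input, to the sufficiency of the necessary condition of \cite{XuXiXi15}. We do not treat nonlinear codes with imperfect receiver knowledge, fading with memory, or the optimal value of the error.

Several ingredients are borrowed. The entropy-power recursion in the converse comes from \cite{NaEv04,MiFrDeNa09,XuXiXi15}. Serving the largest uncertainty first, and steering by the gradient of a potential, are familiar from the large-deviations theory of queues \cite{StRa01,VeLi13}. Our nonlinear code begins with an uncoded transmission as in \cite{ScKa66}, and it corrects rare errors at high power as in \cite{GaNa10}.

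Sections~\ref{sec:notation} and \ref{sec:model} fix the notation and the model; Section~\ref{sec:utility} introduces the utilities; Section~\ref{sec:problem} states the problem; Sections~\ref{sec:short} and \ref{sec:long} solve it under short-term and long-term power constraints; Section~\ref{sec:precoders} determines optimal precoders; Section~\ref{sec:examples} gives examples. The longer proofs are in the Appendix.

\section{Notation}\label{sec:notation}

All quantities are real and logarithms are natural. We write $\norm{\cdot}$ for the Euclidean or Frobenius norm, $e_1$ for the first canonical basis vector, and $x^t=(x_0,\dotsc,x_t)$ for the past of a sequence. The singular values of a matrix $X$ are $\sigma_1(X)\ge\sigma_2(X)\ge\dotso$. For symmetric $X$, the vector $\eig(X)$ of non-increasingly ordered eigenvalues is called its {\em profile}, and $\Delta_k(X)$ is the determinant of its upper left $k\times k$ block. The relation $X\preceq Y$ means that $Y-X$ is positive semidefinite. The letters $c$ and $C$ denote positive constants that do not depend on time and may change from line to line.

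\section{System Model}\label{sec:model}

The state $s_t\in\R^d$ of the plant evolves as
\begin{align}\label{plant}
 s_{t+1}=As_t+v_t ,
\end{align}
where $s_0,v_0,v_1,\dotsc$ are independent, centered, nondegenerate Gaussian vectors, and the $v_t$ are identically distributed. Stable modes need no communication, so we assume that the eigenvalues of $A$ satisfy $|\lambda_1|\ge\dotso\ge|\lambda_d|\ge1$. The Jordan structure is arbitrary. We put $a_k=\log|\lambda_k|^2$.

The channel has $n$ inputs and $m$ outputs:
\begin{align}
 y_t=H_tx_t+z_t .
\end{align}
The noise vectors $z_t$ are independent standard Gaussian, and $\E\norm{H_t}^2<\infty$. The receiver observes $y_t$ and side information $\Omega_t$ about $H_t$. The pairs $(H_t,\Omega_t)$ are independent and identically distributed (i.i.d.), and the plant, the noise and these pairs are mutually independent. The transmitter learns a fixed function $\Theta_t$ of $\Omega_t$ before it sends $x_t$, and it learns $(y_t,\Omega_t)$ afterwards. To allow for time sharing, $\Theta_t$ includes an independent component that is uniform on $[0,1]$. The channel is called {\em coherent} if $H_t$ is a function of $\Omega_t$, and the transmitter is called {\em informed} if $\Theta_t=\Omega_t$.

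A code consists of an encoder, which forms $x_t$ from $(s^t,y^{t-1},\Omega^{t-1},\Theta_t)$, and a decoder, which forms an estimate $\hat s_t$ from $(y^{t-1},\Omega^{t-1})$. The code is {\em linear} if, for every value of the side information, both maps are linear in their remaining arguments. Its coefficients may thus vary with time and with the side information. The code is {\em stabilizing} if
\begin{align}\label{stabilizing}
 \sup_t\E\norm{s_t-\hat s_t}^2<\infty .
\end{align}
The name is justified by the usual argument. Add a term $Bu_t$ to \eqref{plant}, with $(A,B)$ stabilizable and $u_t$ chosen by the receiver. Both terminals know the forced response and can subtract it. If \eqref{stabilizing} holds, a stabilizing feedback gain applied to the estimate keeps the second moment of the state bounded. Conversely, if that moment is bounded, the negative of the forced response is an estimate that satisfies \eqref{stabilizing}.

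\section{Utility Functions}\label{sec:utility}

\subsection{Matrix-valued effective SNR}

We drop the time index. A {\em precoder} is a matrix $F$ with $n$ rows that is a function of $\Theta$, and we write $Q=FF^\Tr$. Let $\hat H=\E[H|\Omega]$ and $\tilde H=H-\hat H$. If a white vector $\xi$ is sent as $x=F\xi$, then
\begin{align}
 y=\hat HF\xi+(\tilde HF\xi+z).
\end{align}
Given $\Omega$, the term in parentheses is uncorrelated with $\xi$ and has covariance $Z=I+\E[\tilde HQ\tilde H^\Tr|\Omega]$. The best linear estimate of $\xi$ therefore has error covariance $(I+G)^{-1}$, where
\begin{align}\label{G}
 G=F^\Tr\hat H^\Tr Z^{-1}\hat HF
\end{align}
is the {\em effective SNR}. On a coherent channel, $G=F^\Tr H^\Tr HF$. In the pilot-assisted model of \cite{PaJoFo12}, the rows of $\tilde H$ are conditionally uncorrelated with a common covariance $\tilde R$, and then
\begin{align}\label{Gpilot}
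 G=\frac{F^\Tr\hat H^\Tr\hat HF}{1+\tr(\tilde RQ)} .
\end{align}

\subsection{Weighted utilities}

The utilities are indexed by the simplex
\begin{align}
 \W=\Bigl\{w\in\R^d \Bigm| w_1\ge\dotso\ge w_d\ge0,\ \textstyle\sum_kw_k=1\Bigr\},
\end{align}
whose $k$-th vertex has $k$ entries equal to $1/k$, followed by zeros. With $w_{d+1}=0$, put $b_k=w_k-w_{k+1}$. Then $\sum_kb_k=w_1$ and $\sum_kkb_k=1$. The growth of the plant is measured by
\begin{align}
 a(w)=\sum_kw_ka_k=\sum_kb_k(a_1+\dotsb+a_k).
\end{align}
The size of a positive definite $d\times d$ matrix is measured by $\Phi_w(X)=\prod_k\Delta_k(X)^{b_k}$, which is known as the power function of the positive definite cone \cite{FaKo94}.

\begin{mylem}\label{lem:Phi}
For $X,Y$ positive definite and $L$ invertible and lower triangular,
\begin{align}
 \Phi_w(X+Y)\ge\Phi_w(X)+\Phi_w(Y),\qquad
 \Phi_w(LXL^\Tr)=\Phi_w(LL^\Tr)\,\Phi_w(X),\qquad
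 \Phi_w(X)\le\tr X .
\end{align}
Moreover, $\Phi_w$ is matrix-monotonic.
\end{mylem}
\begin{IEEEproof}
Each $\Delta_k^{1/k}$ is monotonic, is bounded by the trace, and is superadditive by Minkowski's determinant inequality. The function $\Phi_w$ is their geometric mean with weights $kb_k$, and inherits these properties by H\"older's inequality. The identity holds because a leading block of $LXL^\Tr$ is the product of the leading blocks of its factors.
\end{IEEEproof}

For a precoder with $d$ columns, let $I_k(F)=-\log\Delta_k\bigl((I+G)^{-1}\bigr)$. On a coherent channel with Gaussian inputs, this is twice the information carried by the first $k$ streams when the others are treated as noise. We define the random utilities
\begin{subequations}\label{utilities}
\begin{align}
 U_w^{\mathrm{lin}}(F)&=\sum_kb_kI_k(F)=-\log\Phi_w\bigl((I+G)^{-1}\bigr), && F\in\R^{n\times d},\\
 U_w^{\mathrm{arb}}(F)&=w_1\log\det(I+G), && F\in\R^{n\times n}.
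\end{align}
\end{subequations}
Since $0\le I_k\le\log\det(I+G)$, both are non-negative, and the first never exceeds the second at equal transmit covariance $Q$.

\section{Problem Statement}\label{sec:problem}

For $p>0$, we distinguish two power constraints, each imposed at every time $t$:
\begin{subequations}
\begin{align}
 \E\bigl[\norm{x_t}^2\bigm|\Omega^{t-1},\Theta_t\bigr]&\le p\quad\text{almost surely} &&\text{(short-term)},\label{shortterm}\\
 \E\norm{x_t}^2&\le p &&\text{(long-term)}.\label{longterm}
\end{align}
\end{subequations}
Only the second permits power to be moved between fading histories. Correspondingly, let $\F(p)$ contain the precoders with $\norm{F}^2\le p$ almost surely, let $\bar\F(p)$ contain those with $\E\norm{F}^2\le p$, and let $\F(\infty)$ contain all precoders.

We ask when a stabilizing code exists in each of two settings:
\begin{itemize}
 \item[(L)] linear codes, with any side information; here $U_w$ stands for $U_w^{\mathrm{lin}}$;
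 \item[(A)] arbitrary codes, on a coherent channel; here $U_w$ stands for $U_w^{\mathrm{arb}}$.
\end{itemize}
The answers involve two precoder design problems for a single channel use:
\begin{align}
 \kappa(w,p)=\inf_{F\in\F(p)}\E\,e^{a(w)-U_w(F)},\qquad\qquad
 \bar U(w,p)=\sup_{F\in\bar\F(p)}\E\,U_w(F).
\end{align}
By time sharing, $\bar U(w,p)$ is concave in $p$. It is finite because $U_w(F)\le m\log(1+\norm{\hat H}^2)+m\log(1+\norm{F}^2)$.

\section{Stabilization under a Short-Term Power Constraint}\label{sec:short}

\subsection{A lower bound on the uncertainty}

The first lemma shows that no code can shrink a suitable measure of uncertainty faster than the utility allows.

\begin{mylem}\label{lem:converse}
In setting (L) or (A), fix $w\in\W$ and a code of finite power. There exist random variables $\Psi_t$, which are functions of $\Omega^{t-1}$, and matrices $F_t$, which are functions of $(\Omega^{t-1},\Theta_t)$, such that
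\begin{align}
 c\le\Psi_t\le C\,\E\bigl[\norm{s_t-\hat s_t}^2\bigm|\Omega^{t-1}\bigr],\qquad
 \norm{F_t}^2\le\E\bigl[\norm{x_t}^2\bigm|\Omega^{t-1},\Theta_t\bigr],
\end{align}
and, with the utility evaluated at $\Omega_t$,
\begin{align}\label{recursion}
 \Psi_{t+1}\ge e^{a(w)-U_w(F_t)}\,\Psi_t+c .
\end{align}
\end{mylem}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

\subsection{Scheduling by the profile of the error}

Different weights call for different precoders, and it is not evident that one code can do justice to all of them. The next lemma shows that it can. The exponent $\gamma$ will be needed in Section~\ref{sec:long}.

\begin{mylem}\label{lem:drift}
In setting (L) or (A), let $\gamma\in(0,1]$, and let $\F$ be $\F(p)$ or $\bar\F(p)$ with $p$ finite. Suppose that for every $w\in\W$ there is an $F\in\F$ with
\begin{align}\label{hypothesis}
 \E\,e^{\gamma(a(w)-U_w(F))}<1 .
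\end{align}
Then there exist a constant $\varrho<1$, a code that operates in blocks of fixed length, and non-negative variables $V_j$ determined by the side information $\Hist_j$ that precedes block $j$, with $V_0$ constant, such that for all $t$ in block $j$,
\begin{subequations}
\begin{gather}
 \E\bigl[\norm{s_t-\hat s_t}^2\bigm|\Hist_j\bigr]\le C(V_j+1),\qquad V_{j+1}\le C(V_j+1),\label{bounds}\\
 \E\bigl[V_{j+1}^\gamma\bigm|\Hist_j\bigr]\le\varrho V_j^\gamma+C .\label{drift}
\end{gather}
\end{subequations}
The code satisfies $\E[\norm{x_t}^2|\Hist_j]\le p$, and it satisfies \eqref{shortterm} if $\F=\F(p)$.

If the hypothesis holds for two pairs $(\gamma,\F)$, the two codes can be given the same blocks and the same definition of $V_j$. One may then choose between them in each block on the basis of $V_j$. Every block has the properties of the chosen code, with constants that do not depend on the rule of choice.
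\end{mylem}
\begin{IEEEproof}
See Appendix~\ref{app:linear} for setting (L), and Appendices~\ref{app:round} and \ref{app:arbitrary} for setting (A).
\end{IEEEproof}

The idea in the linear case is as follows. If the error covariance has profile $\pi$, we choose weights $w_k$ proportional to $\pi_k^\varepsilon$, with $\varepsilon$ small, and assign the $k$-th least known direction to the $k$-th column of a precoder designed for $w$. Where consecutive eigenvalues are far apart, the leading minors in $U_w^{\mathrm{lin}}$ describe the update of the profile accurately. Where they are close, the minors are inaccurate, but the coefficient $b_k$ of the error is then of order $\varepsilon$.

\subsection{The exact condition}

\begin{mythm}\label{thm:short}
In setting (L) or (A), a stabilizing code that satisfies the short-term constraint \eqref{shortterm} exists if and only if
\begin{align}\label{mainshort}
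 \kappa(w,p)<1\qquad\text{for all }w\in\W .
\end{align}
\end{mythm}
\begin{IEEEproof}
Consider a stabilizing code. For each value of $\Omega^{t-1}$, the matrix $F_t$ of Lemma~\ref{lem:converse} is a precoder in $\F(p)$, and $\Omega_t$ is independent of $\Omega^{t-1}$. Hence $\E\Psi_{t+1}\ge\kappa(w,p)\,\E\Psi_t+c$. Since $\E\Psi_t$ is bounded, $\kappa(w,p)<1$. Conversely, apply Lemma~\ref{lem:drift} with $\gamma=1$ and $\F=\F(p)$. By \eqref{drift}, $\E V_j$ is bounded, and \eqref{bounds} gives \eqref{stabilizing}.
\end{IEEEproof}

Note the order of the quantifiers in \eqref{mainshort}: the precoder may depend on the weights. In setting (A), the condition compares the growth of the plant with a quantity of the same form as the effective capacity of \cite{WuNe03}.

\section{Stabilization under a Long-Term Power Constraint}\label{sec:long}

Under \eqref{longterm}, the transmitter can spend a very large power on the rare occasions when the error is large. The condition then splits in two. Rare events must be manageable at unlimited power, and typical behavior must be manageable at power $p$.

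\begin{mythm}\label{thm:long}
In setting (L) or (A), a stabilizing code that satisfies the long-term constraint \eqref{longterm} exists if and only if
\begin{align}\label{mainlong}
 \kappa(w,\infty)<1\quad\text{and}\quad a(w)<\bar U(w,p)\qquad\text{for all }w\in\W .
\end{align}
\end{mythm}
\begin{IEEEproof}
See Appendix~\ref{app:long}.
\end{IEEEproof}

On coherent channels the weights can be eliminated. Let $C_{\mathrm{erg}}(p)=\frac12\sup_{F\in\bar\F(p)}\E\log\det(I+HQH^\Tr)$ be the ergodic capacity for the given side information at the transmitter.

\begin{mycor}\label{cor:long}
Consider a coherent channel with the long-term constraint. A stabilizing code exists if and only if
\begin{align}\label{ergodic}
 |\lambda_1|^2\Pr(H=0)<1\qquad\text{and}\qquad\sum_{k=1}^d\log|\lambda_k|<C_{\mathrm{erg}}(p).
\end{align}
A stabilizing linear code exists if and only if $|\lambda_1|^2\Pr(H=0)<1$ and some $F\in\bar\F(p)$ satisfies
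\begin{align}\label{ergodiclin}
 \E\,I_k(F)>a_1+\dotsb+a_k,\qquad k=1,\dotsc,d .
\end{align}
\end{mycor}
\begin{IEEEproof}
By Fubini's theorem, there is a unit vector $f$ with $\Pr(Hf=0)=\Pr(H=0)$. For $F=\alpha fe_1^\Tr$, both utilities equal $w_1\log(1+\alpha^2\norm{Hf}^2)$, and for every $F$ they vanish when $H=0$. Letting $\alpha\to\infty$ gives $\kappa(w,\infty)=e^{a(w)}\Pr(H=0)$, which is largest at $w=e_1$.

In setting (A), $\bar U(w,p)=2w_1C_{\mathrm{erg}}(p)$ and $a(w)\le w_1\sum_ka_k$, with equality for uniform $w$. This proves \eqref{ergodic}. In setting (L), \eqref{ergodiclin} implies $a(w)<\bar U(w,p)$ for all $w$. Conversely, the vectors with entries $\E I_k(F)-a_1-\dotsb-a_k$, for $F\in\bar\F(p)$, form a convex set by time sharing. If this set misses the open positive orthant, a separating hyperplane gives coefficients $b_k\ge0$, which we normalize by $\sum_kkb_k=1$. The corresponding $w$ has $\bar U(w,p)\le a(w)$.
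\end{IEEEproof}

For arbitrary codes on a channel that never fades completely, the corollary says
\begin{align}
 \textbf{stabilizable}\iff\textbf{topological entropy $<$ ergodic capacity.}
\end{align}

\section{Optimal Precoders}\label{sec:precoders}

We now evaluate the short-term condition \eqref{mainshort} in the most common situations.

\subsection{Linear codes with an informed transmitter}

Suppose that $\Theta=\Omega$ and that $G$ has the form \eqref{Gpilot}, which includes the coherent case $\tilde R=0$. Put $B=p^{-1}I+\tilde R$ and $S=B^{-1/2}\hat H^\Tr\hat HB^{-1/2}$. Let $\omega$ be the profile of $S$, truncated or padded with zeros to length $d$.

\begin{mythm}\label{thm:waterfilling}
For each value of $\Omega$, the maximum of $U_w^{\mathrm{lin}}(F)$ over $\norm{F}^2\le p$ is
\begin{align}\label{waterfilling}
 U_w^\star=\sum_kw_k\log(1+g_k),\qquad g_k=\max(\mu w_k\omega_k-1,\,0),
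\end{align}
where $\mu$ is fixed by $\sum_{k:\,\omega_k>0}g_k/\omega_k=1$, and $g=0$ if $\hat H=0$. Hence a stabilizing linear code satisfying \eqref{shortterm} exists if and only if $\E\,e^{a(w)-U_w^\star}<1$ for all $w\in\W$.
\end{mythm}
\begin{IEEEproof}
We first recover the simplex of \cite[Theorem~VI.2]{PaJoFo12}. The substitution $K=B^{1/2}F/\sqrt{1+\tr(\tilde RQ)}$, which is linear fractional in $Q$, maps the ball $\norm{F}^2\le p$ onto the ball $\norm{K}\le1$, and $G=K^\Tr SK$. Let $g=\eig(G)$. Then $g_k=0$ whenever $\omega_k=0$. With $S^+$ the pseudoinverse of $S$, the trace inequality for oppositely ordered eigenvalues on the range of $S$ gives
\begin{align*}
 1\ge\norm{K}^2\ge\tr\bigl(S^+\,S^{1/2}KK^\Tr S^{1/2}\bigr)\ge\sum_{k:\,\omega_k>0}g_k/\omega_k .
\end{align*}
Every ordered $g$ that obeys these constraints is attained with $G=\diag(g)$, by taking the $k$-th column of $K$ along the $k$-th eigenvector of $S$.

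By eigenvalue interlacing, $I_k(F)\le\sum_{j\le k}\log(1+g_j)$, with equality for $G=\diag(g)$. It remains to maximize the concave function $\sum_kw_k\log(1+g_k)$ under a linear constraint. The Lagrange conditions give \eqref{waterfilling}, and this solution is ordered because $w$ and $\omega$ are.
\end{IEEEproof}

Thus the $k$-th least known direction of the plant is sent over the $k$-th strongest effective eigenmode of the channel, and the water level of that eigenmode is proportional to $w_k$.

\subsection{Arbitrary codes}

If one transmit covariance is optimal for all weights, only the vertices of $\W$ matter.

\begin{mycor}\label{cor:vertices}
Let the channel be coherent, and define $Q$ in the following three cases:
\begin{enumerate}
 \item if $n=1$, then $Q=p$;
 \item if the transmitter is informed, then $Q$ is the water-filling covariance of trace $p$ for $H$;
 \item if $H$ is independent of $\Theta$ and $HO$ has the law of $H$ for every orthogonal $O$, then $Q=(p/n)I$.
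\end{enumerate}
In each case, a stabilizing code satisfying \eqref{shortterm} exists if and only if
\begin{align}\label{vertices}
 |\lambda_1\cdots\lambda_k|^{2/k}\;\E\Bigl[\det(I+HQH^\Tr)^{-1/k}\Bigr]<1,\qquad k=1,\dotsc,d .
\end{align}
\end{mycor}
\begin{IEEEproof}
The stated $Q$ minimizes $\E\det(I+HQH^\Tr)^{-\theta}$ for all $\theta>0$. In the first two cases it maximizes the determinant pointwise. In the third, the objective is convex in $Q$, non-increasing, and invariant under orthogonal conjugation. Hence $\kappa(w,p)$ is an expectation of exponentials of linear functions of $w$. It is therefore convex on $\W$ and largest at a vertex.
\end{IEEEproof}

The third case contains i.i.d.\ Rayleigh fading without channel knowledge at the transmitter.

\subsection{Channels with a single input}

For $n=1$, a precoder whose only nonzero column is the first makes the two utilities in \eqref{utilities} equal. On a coherent channel, linear codes are then optimal among all codes, under either power constraint.

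For $n=m=1$, the inequalities \eqref{vertices} are the necessary conditions of \cite[Theorem~2]{XuXiXi15}, which are therefore sufficient in every dimension.\footnote{An index $k$ that separates a pair of conjugate eigenvalues does not occur in \cite{XuXiXi15}. Its inequality follows from those of its neighbors, because $k\mapsto-k\log\E(1+pH^2)^{-1/k}$ is concave and non-negative.} That work has no disturbance and requires the error to vanish. In that case the additive constant in \eqref{drift} is absent from the proof in Appendix~\ref{app:linear}, so the error decays exponentially. The converse in \cite{XuXiXi15} applies the power bound conditionally on the past. If the bound is read unconditionally, the answer is \eqref{ergodic} instead.

\section{Examples}\label{sec:examples}

{\em The vertices do not suffice in general.} Let $H=I$, $n=m=d=2$ and $p=6$, with linear codes and the short-term constraint. The vertices of $\W$ require $|\lambda_1|^2<7$ and $|\lambda_1\lambda_2|^2<16$. By Theorem~\ref{thm:waterfilling}, the exact condition is $|\lambda_1|^2+|\lambda_2|^2<8$. Sufficiency follows by taking $1+g_k$ slightly above $|\lambda_k|^2$, and necessity by taking $w_k$ proportional to $|\lambda_k|^2$. The plant with $(|\lambda_1|^2,|\lambda_2|^2)=(6,\,2.5)$ passes both vertex tests but admits no stabilizing linear code. The boundary is strictly curved in the $(a_1,a_2)$ plane, so no finite set of weights describes it.

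{\em The four thresholds differ.} Let $d=1$ and $p=6$, and let $H$ be a $2\times2$ diagonal matrix whose diagonal entries are independently $1$ with probability $3/4$ and $0$ otherwise. The receiver knows $H$ and the transmitter does not. By Hadamard's inequality, symmetry and convexity, it is optimal to put power $3$ on each input. Table~\ref{tab} lists the resulting thresholds.

\begin{table}[htb]
\caption{Supremum of the stabilizable values of $|\lambda_1|^2$ for two on-off subchannels}
\label{tab}
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Short-term & Long-term\\
\hline\hline
Linear codes & $224/53\approx4.23$ & $4^{3/8}\,7^{9/16}\approx5.03$\\
\hline
Arbitrary codes & $256/49\approx5.22$ & $8$\\
\hline
\end{tabular}
\end{table}

{\em A larger plant can make linear codes optimal.} Let $H=[\cos\phi\ \ \sin\phi]$ with $\phi$ uniform and known only to the receiver. Take $p=16$ under the long-term constraint, and $a_1=\dotsb=a_d=a$. Arbitrary codes succeed exactly when $da<\log9$. For $d=1$, linear codes require $a<\E\log(1+16\sin^2\phi)\approx\log6.56$. For $d\ge3$, the precoder $F=\sqrt8\,[I\ \ 0]$ has $I_k=\log9$ for $k\ge2$, and $\E I_1=\log9-\E\log(1+8\sin^2\phi)=\log(9/4)>\frac13\log9$. By \eqref{ergodiclin}, linear codes then reach the limit of arbitrary codes.

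\appendix

\subsection{Coordinates and potential}\label{app:prelim}

Fix $\delta\in(0,\frac12]$. Each block of the real Jordan form of $A$ is similar to $(|\lambda|I+\delta E)\otimes O_\lambda$, where $E$ is the lower shift matrix and $O_\lambda$ is $\pm1$ or a planar rotation. Order the blocks by non-increasing $|\lambda|$. We obtain $TAT^{-1}=OJ$, where $O$ is orthogonal and commutes with $J$, and where $J$ is lower triangular with diagonal $\Lambda=\diag(|\lambda_1|,\dotsc,|\lambda_d|)$ and $\sigma_1(J-\Lambda)\le\delta$.

The change of coordinates $s_t\mapsto O^{-t}Ts_t$ and its inverse are bounded uniformly in $t$. They affect neither \eqref{stabilizing} nor the linearity of a code. Throughout the Appendix we therefore assume that
\begin{align}
 s_{t+1}=Js_t+v_t,\qquad cI\preceq W_t\preceq CI,
\end{align}
where $W_t$ is the covariance of $v_t$.

For $\varepsilon\in(0,1]$ and $\pi\in\R^d_+$, define the potential $V(\pi)=(\sum_k\pi_k^\varepsilon)^{1/\varepsilon}$. It is symmetric, monotonic and homogeneous, and $\max_k\pi_k\le V(\pi)\le d^{1/\varepsilon}\max_k\pi_k$. We need two further properties.

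First, let $\pi$ be positive and $\varpi_k=\pi_k^\varepsilon/\sum_j\pi_j^\varepsilon$. If $\pi_k'=\pi_ke^{u_k}$ with $|u_k|\le\beta$, Hoeffding's lemma for the distribution $\varpi$ gives
\begin{align}\label{hoeffding}
 \frac{V(\pi')}{V(\pi)}=\Bigl(\sum_k\varpi_ke^{\varepsilon u_k}\Bigr)^{1/\varepsilon}\le\exp\Bigl(\sum_k\varpi_ku_k+\tfrac12\varepsilon\beta^2\Bigr).
\end{align}

Second, for every $\tau>0$ there is a constant $C_{\varepsilon,\tau}$ such that, for all $\pi,\pi'\in\R_+^d$,
\begin{align}\label{perturb}
 V(\pi+\pi')\le(1+\tau)V(\pi)+C_{\varepsilon,\tau}\max_k\pi_k' .
\end{align}
Indeed, by homogeneity and uniform continuity, the first term on the right suffices when $\max\pi'/\max\pi$ is below some positive threshold. Above that threshold, the second term suffices.

\subsection{Proof of Lemma~\ref{lem:converse}}\label{app:converse}

{\em 1) Linear codes.} All second moments are conditioned on $\Omega^t$. For $(s^t,y^{t-1})$, this is the same as conditioning on $\Omega^{t-1}$. We may assume that $\hat s_t$ is the best linear estimate of $s_t$ from $y^{t-1}$. Its error covariance $P_t$ is a function of $\Omega^{t-1}$ and satisfies $P_t\succeq cI$. Factor $P_t=LL^\Tr$. Then $\xi=L^{-1}(s_t-\hat s_t)$ is white and orthogonal to $y^{t-1}$.

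Write $x_t=F_t\xi+x'$ with $x'$ orthogonal to $\xi$. The matrix $F_t$ depends only on $(\Omega^{t-1},\Theta_t)$, and the second-moment matrix of $x_t$ dominates $F_tF_t^\Tr$. We have
\begin{align*}
 y_t=\hat H_tF_t\xi+\hat H_tx'+(\tilde H_tx_t+z_t).
\end{align*}
Given $\Omega^t$, the matrix $\tilde H_t$ is centered and independent of $(s^t,y^{t-1},x_t,z_t)$. The term in parentheses is therefore orthogonal to $\xi$, $x'$ and $y^{t-1}$, and its covariance dominates the matrix $Z$ that belongs to $F_t$. Even if $x'$ is revealed to the decoder, the error covariance of the best linear estimate of $\xi$ is thus at least $(I+G_t)^{-1}$, where $G_t$ is given by \eqref{G}. Hence
\begin{align}\label{riccati}
 P_{t+1}\succeq JL(I+G_t)^{-1}L^\Tr J^\Tr+W_t,
\end{align}
with equality if $x_t=F_t\xi$.

Take $L$ lower triangular and put $\Psi_t=\Phi_w(P_t)$. Since $\Phi_w(JJ^\Tr)=e^{a(w)}$, Lemma~\ref{lem:Phi} turns \eqref{riccati} into \eqref{recursion}. It also gives $c\le\Psi_t\le\tr P_t$.

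{\em 2) Arbitrary codes.} Since $J$ is lower triangular, the vector $s_t^{(k)}$ of the first $k$ coordinates evolves autonomously. For a fixed value of $\Omega^{t-1}$, define its conditional entropy power
\begin{align*}
 \Psi_{k,t}=\frac1{2\pi e}\exp\Bigl(\frac2k\,h\bigl(s_t^{(k)}\bigm|y^{t-1}\bigr)\Bigr).
\end{align*}
By the maximum-entropy property of the Gaussian law, $\Psi_{k,t}\le\E[\norm{s_t-\hat s_t}^2|\Omega^{t-1}]$.

Let $Q_t=\E[x_tx_t^\Tr|\Omega^{t-1},\Theta_t]$ and $F_t=Q_t^{1/2}$. For a fixed value of $\Omega^t$,
\begin{align*}
 I\bigl(s_t^{(k)};y_t\bigm|y^{t-1}\bigr)\le h(y_t)-h(z_t)\le\tfrac12\log\det(I+H_tQ_tH_t^\Tr).
\end{align*}
The conditional entropy-power inequality states that $e^{2h(X+v|Y)/k}\ge e^{2h(X|Y)/k}+e^{2h(v)/k}$ for $X,v\in\R^k$ with $v$ independent of $(X,Y)$. It follows from the unconditional inequality \cite{CoTh06} and Jensen's inequality. Applied to the plant equation, it gives
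\begin{align*}
 \Psi_{k,t+1}\ge e^{(a_1+\dotsb+a_k)/k}\det(I+H_tQ_tH_t^\Tr)^{-1/k}\,\Psi_{k,t}+c .
\end{align*}
Put $\Psi_t=\prod_k\Psi_{k,t}^{kb_k}$. A weighted geometric mean is superadditive, and $\sum_kb_k=w_1$, so \eqref{recursion} follows. The bound $\Psi_t\ge c$ follows from \eqref{recursion} and the nondegeneracy of $s_0$.

\subsection{Proof of Lemma~\ref{lem:drift} for linear codes}\label{app:linear}

{\em 1) A finite list of precoders.} For a precoder $F$, write $M=(I+G)^{-1}$ and $M_\eta=(1-\eta)M+\eta I$, where $\eta\in(0,1)$. Then $M\preceq M_\eta\preceq I$ and $M_\eta\succeq\eta I$, and $M_\eta$ increases with $\eta$.

Fix $w^\circ\in\W$ and a precoder that satisfies \eqref{hypothesis} at $w^\circ$. By dominated convergence, the strict inequality survives if $M$ is replaced by $M_\eta$ with $\eta$ small, and then if $w^\circ$ is replaced by any nearby $w$. Since $\W$ is compact, there are $\eta>0$, $\varrho_0<1$ and finitely many precoders in $\F$ such that, for every $w\in\W$, one of them satisfies
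\begin{align}\label{finitelist}
 \E\Bigl[\bigl(e^{a(w)}\Phi_w(M_\eta)\bigr)^\gamma\Bigr]\le\varrho_0 .
\end{align}

{\em 2) The code.} Blocks have length one, and the decoder forms the best linear estimate. Let $P_t=Y\Pi Y^\Tr$ with $Y$ orthogonal, $\Pi=\diag(\pi)$ and $\pi=\eig(P_t)$. Put $V_t=V(\pi)$ and $w_k=\pi_k^\varepsilon/\sum_j\pi_j^\varepsilon$. Let $F$ be the first precoder of the list that satisfies \eqref{finitelist} for this $w$, and send
\begin{align*}
 x_t=F(\Theta_t)\,\Pi^{-1/2}Y^\Tr(s_t-\hat s_t).
\end{align*}
Given $(\Omega^{t-1},\Theta_t)$, the power is $\norm{F(\Theta_t)}^2$, as required. By the case of equality in \eqref{riccati},
\begin{align}\label{update}
 P_{t+1}\preceq JYXY^\Tr J^\Tr+CI,\qquad X=\Pi^{1/2}M_\eta\Pi^{1/2}.
\end{align}
Let $\pi'=\eig(JYXY^\Tr J^\Tr)$ and $u_k=\log(\pi_k'/\pi_k)$. Since $\eta\Pi\preceq X\preceq\Pi$ and the singular values of $J$ lie in $[\frac12,|\lambda_1|+\frac12]$, we have $|u_k|\le\beta$ with $\beta$ depending only on $\eta$ and $|\lambda_1|$.

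{\em 3) The change of the profile.} Put $r_k=\pi_{k+1}/\pi_k$ for $k<d$, and $r_d=0$. The product of the $k$ largest eigenvalues of $X$ is at most their $k$-th elementary symmetric function, which is the sum of the principal minors of order $k$. The leading minor is $\pi_1\cdots\pi_k\,\Delta_k(M_\eta)$. Every other one is at most $\pi_1\cdots\pi_k\,r_k$, because $M_\eta\preceq I$. As $\Delta_k(M_\eta)\ge\eta^d$, this yields
\begin{align}\label{minors}
 \prod_{j\le k}\eig_j(X)\le\pi_1\cdots\pi_k\,\Delta_k(M_\eta)\bigl(1+2^d\eta^{-d}r_k\bigr).
\end{align}
Horn's inequality \cite[Theorem~3.3.4]{HoJo91} states that $\prod_{j\le k}\sigma_j(X_1X_2)\le\prod_{j\le k}\sigma_j(X_1)\sigma_j(X_2)$. We apply it to $JY$ and $X^{1/2}$, and use $\sigma_j(J)\le|\lambda_j|+\delta\le|\lambda_j|e^\delta$. Together with \eqref{minors}, this gives
\begin{align}\label{partial}
 \sum_{j\le k}u_j\le\sum_{j\le k}a_j+2k\delta+\log\Delta_k(M_\eta)+2^d\eta^{-d}r_k .
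\end{align}
For $k<d$, the choice of the weights gives $b_k=w_k(1-r_k^\varepsilon)$, and therefore
\begin{align*}
 b_kr_k\le\varepsilon w_kr_k\log(1/r_k)\le\varepsilon w_k .
\end{align*}
Multiplying \eqref{partial} by $b_k$ and summing over $k$, we obtain
\begin{align}\label{weighted}
 \sum_kw_ku_k\le a(w)+\log\Phi_w(M_\eta)+2\delta+2^d\eta^{-d}\varepsilon .
\end{align}

{\em 4) The drift.} By \eqref{update} and Weyl's monotonicity theorem, $\eig_k(P_{t+1})\le\pi_k'+C$ for all $k$. Now use \eqref{perturb} with $\tau=\delta$, followed by \eqref{hoeffding} and \eqref{weighted}. With $C_\eta=2^d\eta^{-d}+\beta^2/2$,
\begin{align*}
 V_{t+1}\le e^{3\delta+C_\eta\varepsilon}\,e^{a(w)}\Phi_w(M_\eta)\,V_t+C .
\end{align*}
This inequality, $\Phi_w(M_\eta)\le1$ and $\tr P_t\le dV_t$ give \eqref{bounds}. Raise it to the power $\gamma$, which is subadditive, and take the expectation over $\Omega_t$. By \eqref{finitelist}, we obtain \eqref{drift} with $\varrho=\varrho_0e^{3\delta+C_\eta\varepsilon}$.

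We have $\varrho<1$ for all sufficiently small $\delta$ and $\varepsilon$, so the same values can serve two pairs $(\gamma,\F)$. The estimates above hold for every $P_t$, which justifies switching between the two codes.

\subsection{A variable-length code for one scalar}\label{app:round}

Here the channel is coherent, $F\in\F$ is fixed, and $\iota=\log\det(I+HQH^\Tr)$. The word ``conditional'' refers to conditioning on the entire sequence $(\Omega_t)$.

\begin{roundlem}
Let $\theta>0$ and $\zeta>1$ satisfy $\zeta\,\E e^{-\theta\iota}<1$. There exist $R>0$, $\theta'\in(0,\theta)$ and a variable-length feedback code with a shared random codebook, called a round, with the following properties.
\begin{enumerate}
 \item Its duration $\tau$ is a stopping time of the side information, and $\E\zeta^\tau\le e^{\theta'R}$.
 \item Let the encoder hold a scalar $\chi$ that is determined before the round and has conditional second moment at most one. After the round, both terminals know an estimate of $\chi$ with conditional mean-square error at most $e^{-R}$.
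 \item The conditional power at each time $t$ of the round is at most $\max(p,\norm{F(\Theta_t)}^2)$. More precisely, it is either at most $p$ or equal to $\norm{F(\Theta_t)}^2$, and $\Omega^{t-1}$ determines which.
\end{enumerate}
\end{roundlem}

\begin{IEEEproof}
By continuity, there is a $\theta_1\in(0,\theta)$ with $\zeta\,\E e^{-\theta_1\iota}<1$. Choose $\rho\in(0,\frac13)$ and $\theta'<\theta$ with $\theta_1<(1-3\rho)\theta'$. Let $R_0$ be large and put $R=(1-3\rho)R_0$.

Take a unit vector $f$ with $\Pr(Hf=0)=\Pr(H=0)$. This probability is at most $\E e^{-\theta\iota}<1/\zeta$, so there is an $h_0>0$ with $\zeta\Pr(\norm{Hf}<h_0)<1$. A {\em transfer} of a number $x$ at amplitude $\alpha$ repeats the input $\alpha xf$ until a slot with $\norm{Hf}\ge h_0$ occurs. By projecting that output onto $Hf$, the receiver obtains $x+\nu/(\alpha\norm{Hf})$. The variable $\nu$ is conditionally standard Gaussian, and the transmitter learns it from the feedback. The duration $\tau_0$ of a transfer is geometric, and $C_0=\E\zeta^{\tau_0}$ is finite. A round has three phases.

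{\em Phase 1.} Transfer $\chi$ at amplitude $\sqrt p$, and let $\nu$ be the resulting noise variable. From any estimate $\hat\nu$, the receiver obtains an estimate of $\chi$ with squared error at most $(\nu-\hat\nu)^2/(ph_0^2)$.

{\em Phase 2.} Clip $\nu$ to $[-R_0,R_0]$ and divide this interval into $L=\lfloor e^{(1-2\rho)R_0/2}\rfloor$ equal cells. Send the index $i$ of the cell as $x_t=F(\Theta_t)\xi_{i,t}$, where the $\xi_{i,t}$ are the independent standard Gaussian vectors of the codebook. Stop as soon as the sum of the $\iota_t$ in this phase reaches $R_0$, and decode an index $\hat\imath$ by maximum likelihood.

Conditionally, this is a code of fixed length. Gallager's random-coding bound \cite[Theorem~5.6.1]{Ga68}, evaluated for Gaussian inputs, states that its error probability, averaged over the codebook, is at most
\begin{align*}
 L^\rho\prod_t\det\Bigl(I+\frac{H_tQ_tH_t^\Tr}{1+\rho}\Bigr)^{-\rho/2}.
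\end{align*}
Since $1+x/(1+\rho)\ge(1+x)^{1/(1+\rho)}\ge(1+x)^{1-\rho}$ for $x\ge0$, this bound is at most
\begin{align*}
 L^\rho e^{-\rho(1-\rho)R_0/2}\le e^{-\rho^2R_0/2}\triangleq\epsilon_0 .
\end{align*}

{\em Phase 3.} The transmitter knows $\hat\imath$. It writes $(i-\hat\imath)\bmod L$ with $K=\lceil8/\rho^2\rceil$ digits in base $q=\lfloor\epsilon_0^{-1/4}\rfloor$. This is possible for large $R_0$, because then $\log q\ge\rho^2R_0/16$ and hence $q^K\ge L$. Each digit is transferred at amplitude $\alpha=\sqrt p\,\epsilon_0^{-1/4}$. A digit is nonzero with conditional probability at most $\epsilon_0$, so the conditional power is at most $\alpha^2q^2\epsilon_0\le p$. The receiver rounds the digits to integers, corrects $\hat\imath$ modulo $L$, and takes the midpoint of the resulting cell as $\hat\nu$.

Property 3 is now clear. Some digit is rounded wrongly with conditional probability at most $2Ke^{-\alpha^2h_0^2/8}$. The conditional mean-square error of $\hat\nu$ is therefore at most
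\begin{align*}
 2\,\E\bigl[\max(|\nu|-R_0,0)^2\bigr]+2(R_0/L)^2+16KR_0^2\,e^{-\alpha^2h_0^2/8}.
\end{align*}
The first and last terms decay faster than any exponential in $R_0$, and the middle term is of order $R_0^2e^{-(1-2\rho)R_0}$. This proves Property 2 for large $R_0$.

Finally, the duration $\tau_2$ of Phase 2 obeys the Chernoff bound $\Pr(\tau_2>t)\le e^{\theta_1R_0}(\E e^{-\theta_1\iota})^t$. Hence $\E\zeta^{\tau_2}\le C_1e^{\theta_1R_0}$, with $C_1$ independent of $R_0$. The durations of Phase 2 and of the $K+1$ transfers are independent, because they are successive stopping times of an i.i.d.\ sequence. Thus $\E\zeta^\tau\le C_0^{K+1}C_1e^{\theta_1R_0}$, which is at most $e^{\theta'R}$ for large $R_0$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:drift} for arbitrary codes}\label{app:arbitrary}

The encoder sends $x_0=0$. Both terminals then know $y_0=z_0$, and they derive from it an independent codebook for every round. Blocks start at time $1$. We keep the meaning of ``conditional'' from Appendix~\ref{app:round}.

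{\em 1) A finite list of block codes.} Fix $w^\circ\in\W$ and a precoder that satisfies \eqref{hypothesis} at $w^\circ$. Lemma~A applies with $\theta=\gamma w_1^\circ$ and some $\zeta>e^{\gamma a(w^\circ)}$. In a block of $N$ slots, run rounds one after another, each on the error of the previous one multiplied by $e^{R/2}$. Discard an unfinished last round. If $K_N$ rounds are completed, the conditional mean-square error is at most $e^{-X}$, where $X=RK_N\le RN$.

The durations $\tau_1,\tau_2,\dotsc$ of the rounds are i.i.d., so
\begin{align*}
 \Pr(K_N=k)\le\Pr(\tau_1+\dotsb+\tau_{k+1}>N)\le\zeta^{-N}e^{\theta'R(k+1)} .
\end{align*}
It follows that $\E e^{-\theta'X}\le(N+1)e^{\theta'R}\zeta^{-N}$. On a neighborhood of $w^\circ$ we have $\gamma w_1\ge\theta'$ and $e^{\gamma a(w)}\le\zeta'$ for some $\zeta'<\zeta$. Hence $\E e^{\gamma(Na(w)-w_1X)}\to0$ as $N\to\infty$, uniformly on this neighborhood. By compactness, there is a finite list of such codes with the following property. For every sufficiently large $N$ and every $w\in\W$, one of them satisfies
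\begin{align}\label{blockgain}
 \E\,e^{\gamma(Na(w)-w_1X)}\le\tfrac1{32} .
\end{align}
Fix such an $N$, and let $\beta=N(a_1+R_{\max})$, where $R_{\max}$ is the largest $R$ in the list.

{\em 2) The code.} At the start $t$ of block $j$, both terminals hold $\hat s_t$ and a positive vector $\pi$ determined by $\Hist_j$. The entry $\pi_k$ bounds the conditional second moment of the $k$-th coordinate of $s_t-\hat s_t$. Initially, $\hat s_1=0$ and $\pi$ is the vector of the variances of $s_1$. Put $V_j=V(\pi)$.

Let $w$ be the non-increasing rearrangement of the weights $\varpi$ in \eqref{hoeffding}, and let $k^\star$ be an index of the largest $\pi_k$. The block is spent on coordinate $k^\star$ of the error, divided by $\sqrt{\pi_{k^\star}}$, using the first code of the list that satisfies \eqref{blockgain} for $w$. Property 3 of Lemma~A gives the required power bounds. During the block, the decoder propagates $\hat s_t$ by $J$, which gives the first bound in \eqref{bounds}.

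At the end of the block, the decoder corrects coordinate $k^\star$ of $\hat s_t$. The corrected error has the bounds $\tilde\pi$, where $\tilde\pi_{k^\star}=e^{-X}\pi_{k^\star}$ and the other entries are unchanged. The decoder then multiplies the corrected estimate by $J^N$. Put $\delta_N=\sigma_1(J^N-\Lambda^N)$, which tends to zero with $\delta$. The disturbances within the block are independent of the corrected error, so valid bounds for the next block are
\begin{align*}
 \pi_k'=2e^{Na_k}\tilde\pi_k+2d\delta_N^2\max_i\pi_i+C .
\end{align*}

{\em 3) The drift.} Apply \eqref{perturb} with $\tau=1$. Then apply \eqref{hoeffding} with $u_k=Na_k$ for $k\ne k^\star$ and $u_{k^\star}=Na_{k^\star}-X$. We have $\varpi_{k^\star}=w_1$, and $\sum_k\varpi_ka_k\le a(w)$ by the rearrangement inequality. If $\varepsilon\beta^2\le1$, we obtain
\begin{align*}
 V_{j+1}\le\Bigl(8\,e^{Na(w)-w_1X}+2dC_{\varepsilon,1}\delta_N^2\Bigr)V_j+C ,
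\end{align*}
which implies the second bound in \eqref{bounds}. Choose $\delta$ so small that $(2dC_{\varepsilon,1}\delta_N^2)^\gamma\le\frac14$. Raising the last inequality to the power $\gamma$ and using \eqref{blockgain} gives \eqref{drift} with $\varrho=\frac12$.

The parameters were chosen in the order $N$, $\varepsilon$, $\delta$, and each only had to be sufficiently large or sufficiently small. The same values can therefore serve two pairs $(\gamma,\F)$. The estimates hold for every $\pi$, which justifies switching.

\subsection{Proof of Theorem~\ref{thm:long}}\label{app:long}

{\em 1) Necessity.} Consider a stabilizing code and fix $w$. The argument of Theorem~\ref{thm:short}, with $\F(\infty)$ in place of $\F(p)$, gives $\kappa(w,\infty)<1$.

Next, let $\bar\Psi=\sup_t\E\Psi_t<\infty$ and $\Gamma_t=e^{a(w)-U_w(F_t)}\Psi_t$. By \eqref{recursion}, $\E\Gamma_t\le\bar\Psi$ and $\log\Psi_{t+1}\ge\log\Gamma_t+\log(1+c/\Gamma_t)$. The last term is convex and decreasing in $\Gamma_t$, so its mean is at least $\log(1+c/\bar\Psi)$. Conditioning on $\Omega^{t-1}$ and using the concavity of $\bar U(w,\cdot)$ gives $\E U_w(F_t)\le\bar U(w,p)$. Hence
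\begin{align*}
 \E\log\Psi_{t+1}\ge\E\log\Psi_t+a(w)-\bar U(w,p)+\log(1+c/\bar\Psi).
\end{align*}
Since $\E\log\Psi_t$ stays between $\log c$ and $\log\bar\Psi$, we must have $a(w)<\bar U(w,p)$.

{\em 2) Two codes.} Now assume \eqref{mainlong}. For a fixed precoder, the left side of \eqref{hypothesis} is continuous in $w$ by dominated convergence. It is convex in $\gamma$ and equals one at $\gamma=0$, so \eqref{hypothesis} persists when $\gamma>0$ is decreased.

For each $w$, some precoder satisfies \eqref{hypothesis} with $\gamma=1$. It still does so if we replace it by zero whenever its power exceeds a large constant. By compactness of $\W$, the hypothesis of Lemma~\ref{lem:drift} holds for a pair $(1,\F(p_1))$ with $p_1$ finite. We call the resulting code the {\em boost code}.

For each $w$, some $F\in\bar\F(p)$ has $\E U_w(F)>a(w)$. By Fatou's lemma, this remains true after multiplying $F$ by a factor slightly below one. The left side of \eqref{hypothesis} then has a negative derivative at $\gamma=0$. By compactness, the hypothesis holds for a pair $(\gamma,\bar\F(p_0))$ with $p_0<p$. We call the resulting code the {\em regular code}.

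{\em 3) Switching.} Fix a threshold $V^\star$. In block $j$, use the boost code if $V_j>V^\star$ and the regular code otherwise. By Jensen's inequality, the boost code also satisfies \eqref{drift} with exponent $\gamma$, with $\varrho^\gamma$ in place of $\varrho$. Hence $\sup_j\E V_j^\gamma\le C_2$, where $C_2$ does not depend on $V^\star$. By Markov's inequality, for $t$ in block $j$,
\begin{align*}
 \E\norm{x_t}^2\le p_0+p_1\Pr(V_j>V^\star)\le p_0+p_1C_2(V^\star)^{-\gamma},
\end{align*}
which is at most $p$ if $V^\star$ is large enough.

Finally, use \eqref{drift} with exponent one when $V_j>V^\star$, and \eqref{bounds} otherwise. In both cases,
\begin{align*}
 \E[V_{j+1}|\Hist_j]\le\varrho V_j+C(V^\star+1).
\end{align*}
Thus $\E V_j$ is bounded, and the code is stabilizing by \eqref{bounds}. The switching rule depends only on the side information, so in setting (L) the code is linear.

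\end{document}
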